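\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Exe}{Example}[section]

\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\eps}{\varepsilon}

\title{Existence of fractional Brownian fields\\ indexed by closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the closed Riemannian surfaces that index an $H$-fractional Brownian field for some $H>0$, that is, those on which some power $d^{2H}$ of the geodesic distance is a negative definite kernel. Two conditions are together necessary and sufficient: the logarithmic energy is coercive, and the cut locus does not concentrate near a product of two curves, as it does on a cylinder.

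We prove that the first condition holds on every closed surface of nonnegative curvature. For a real-analytic metric, the second fails exactly when the regular part of the cut locus contains a product of two curves.

It follows that a generic analytic surface of positive curvature indexes fractional Brownian fields, and that so do tori and Klein bottles arbitrarily close to the flat ones. On the other hand an ellipsoid with three distinct axes indexes none.
\end{abstract}

\section{Introduction}

L\'evy constructed a Brownian motion indexed by the sphere, and Istas \cite{Istas} later defined the $H$-fractional Brownian field indexed by an arbitrary metric space $(E,d)$. This field exists precisely when $d^{2H}$ is negative definite, which happens if and only if $2H$ is at most a number $\beta_E$ called the \emph{fractional index}. The same condition makes $\exp(-\lambda d^{2H})$ a covariance for all $\lambda>0$, which is what spatial statistics and kernel methods ask of a geodesic distance (see \cite{Feragen}). The first question about a manifold is therefore whether its fractional index is positive.

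Round spheres have index $1$. For other closed manifolds, the proven results that we know of in the literature are all negative. The index is less than $1$ for non-spherical ellipsoids (Morozova and Chentsov \cite{Morozova}), for compact symmetric spaces other than spheres (Kokkendorff \cite{Kokkendorff}), and for closed manifolds of dimension at least two that are not simply connected (see Venet \cite{VenetClosed}). In \cite{VenetCyl} Venet proved that an arbitrarily short cylinder has index $0$. He extended this to products and to some surfaces with a flat contact with a cylinder, and observed that the existence of these fields appears to be fragile. Zhou \cite{Zhou} recently traced the vanishing of the index of flat tori to the faces of their cut locus. In the positive direction, Bilyk, Matzke and Nathe \cite{BMN} proved that $\log d$ is negative definite on the round projective plane, and report numerical evidence that small powers of $d$ are too.
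\\

We show in this paper that among analytic surfaces of positive curvature existence is the rule, and that the phenomenon found on the cylinder is the only obstruction.

Our main result is a necessary and sufficient condition for a smooth closed surface to have positive index (see Theorem \ref{Thm:main}). It consists of the coercivity of the logarithmic energy and of a condition on the cut locus. On a cylinder, every point of a generatrix is joined to every point of the opposite generatrix by exactly two minimal geodesics, without conjugate points. We call such a pair of curves a \emph{rectangle}. Our condition on the cut locus is a quantitative absence of rectangles, and for an analytic metric it is simply their absence (see Theorem \ref{Thm:analytic}).

We then prove that the logarithmic energy is coercive whenever the curvature is nonnegative, and near every flat metric (see Theorem \ref{Thm:log}). Hence \emph{a closed analytic surface of nonnegative curvature indexes a fractional Brownian field if and only if it has no rectangle} (see Theorem \ref{Thm:convex}).

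Finally we show that a generic analytic metric has no rectangle. Consequently every metric of nonnegative curvature on the sphere, the projective plane, the torus or the Klein bottle is a $C^\infty$ limit of metrics with positive index (see Theorem \ref{Thm:generic}). The classical examples are exceptional: flat tori and triaxial ellipsoids have rectangles, hence index $0$. We do not compute the value of the index, and we leave open whether it can be positive on a surface of negative Euler characteristic.

The proof is a perturbation from $H=0$. At frequency $\lambda$ the singularity of $d^{2H}$ on the diagonal contributes a term of the right sign and of order $\lambda^{-2-2H}$. The singularity on the cut locus may contribute $\lambda^{-2}$, and then it dominates for every $H>0$. This second term is governed by an operator that averages over the cut locus, and we show that it gains a power of $\lambda$ in the absence of approximate rectangles. For averages over smooth families of curves such a gain is due to Christ, Nagel, Stein and Wainger \cite{CNSW}, from whom we take the idea of composing the operator with its adjoint and studying a Jacobian. The cut locus is not smooth, so we need polynomial control near its branch points and conjugate points. The case $H=0$ itself is settled by a maximum principle.

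\subparagraph{Outline of the article} Section \ref{sec:gen} introduces the two conditions. Section \ref{sec:main} contains the main statement and its proof. Section \ref{sec:analytic} treats analytic metrics, Section \ref{sec:curv} nonnegative curvature, and Section \ref{sec:generic} generic perturbations.

\section{Generalities}\label{sec:gen}

\paragraph{Fractional index} A symmetric kernel $k$ is \emph{negative definite} if $\sum c_ic_jk(x_i,x_j)\le0$ for all finite families of points and of real coefficients with $\sum c_i=0$. By a theorem of Schoenberg $e^{-tk}$ is then positive definite for all $t>0$ (see \cite{Berg}). An \emph{$H$-fractional Brownian field} is a centred Gaussian field with $\mathbb E(X_x-X_y)^2=d(x,y)^{2H}$. Its existence, the negative definiteness of $d^{2H}$ and the inequality $2H\le\beta_E$ are equivalent (see \cite{Istas}). We write $\alpha=2H$.

\begin{Rem}\label{Rem:closed}
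For fixed $\alpha>0$, the inequality $\beta_E\ge\alpha$ is preserved under pointwise convergence of distances.
\end{Rem}

\paragraph{General assumptions} Throughout, $M$ is a compact connected $C^\infty$ Riemannian surface without boundary, not necessarily orientable. It has geodesic distance $d$, area measure $dx$, curvature $K$, diameter $D$ and injectivity radius $\iota$. We write $L=-\Delta$ and $\Lambda=(1+L)^{1/2}$, and denote by $W^s$ the Sobolev space with norm $\|f\|_s=\|\Lambda^sf\|_{L^2}$. The letters $c,C$ denote positive constants that may change from line to line. For standard Riemannian geometry we refer to \cite{Sakai}.

\paragraph{Logarithmic energy} For $0\le\alpha\le1$ let $G_\alpha$ be the integral operator with kernel $F_\alpha(d(x,y))$, where
$$F_\alpha(t)=\frac{1-t^\alpha}{2\pi\alpha}\quad(\alpha>0),\qquad F_0(t)=-\frac{\log t}{2\pi}.$$
For $\alpha>0$ the kernel is continuous, so $d^\alpha$ is negative definite if and only if $\langle G_\alpha f,f\rangle\ge0$ for all smooth $f$ of mean zero. Our first condition is that for some $c>0$
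\begin{equation}\label{L}\tag{L}
\langle G_0f,f\rangle\ge c\,\|f\|_{-1}^2\quad\text{for all smooth $f$ of mean zero.}
\end{equation}

\paragraph{Cut locus} Let $Z=\{(x,y):y\in\Cut(x)\}$. This closed symmetric set consists of the pairs that are joined by several minimal geodesics or are conjugate along a minimal geodesic. Its \emph{regular part} $\Sigma$ is the set of pairs joined by exactly two minimal geodesics and conjugate along neither.

Near a point of $\Sigma$ we have $d=\min(d_1,d_2)$ with $d_1,d_2$ smooth, and $Z=\Sigma=\{\varphi=0\}$ for $\varphi=d_1-d_2$. On this set $\nabla_y\varphi=w_1-w_2\neq0$, where $w_1,w_2$ are the final unit velocities of the two geodesics, and similarly $\nabla_x\varphi\ne0$. Thus $\Sigma$ is open in $Z$, it is a hypersurface, and its two projections to $M$ are submersions. On the curve $\Sigma_x=\{y:(x,y)\in\Sigma\}$ and on $\Sigma$ we define the measures
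$$\nu_x=|w_1-w_2|\times\text{length},\qquad \nu(dx,dy)=dx\,\nu_x(dy).$$

\paragraph{Tubes and rectangles} An \emph{arc} is the image of a map $p:[0,l]\to M$, $l>0$, such that $\frac12|s-t|\le d(p(s),p(t))\le|s-t|$. The $\delta$-neighbourhood of an arc $a$ is denoted by $a_\delta$. A \emph{rectangle} is a product of two arcs $a\times b$ contained in $\Sigma$. Our second condition is that for some $C,\tau>0$
\begin{equation}\label{T}\tag{T}
\nu(a_\delta\times b_\delta)\le C\delta^{1+\tau}\quad\text{for all arcs $a,b$ and all $0<\delta\le1$.}
\end{equation}

\begin{Rem}
The measures $\nu_x$ have bounded mass (see Lemma \ref{Lem:cut}), so the bound with $\tau=0$ is always true. It is attained by two opposite generatrices of a cylinder.
\end{Rem}

\section{Main result}\label{sec:main}

\begin{Thm}\label{Thm:main}
A closed surface $M$ indexes an $H$-fractional Brownian field for some $H>0$ if and only if it satisfies \eqref{L} and \eqref{T}. In other words,
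$$\beta_M>0\iff\eqref{L}\text{ and }\eqref{T}.$$
\end{Thm}

\subsection{Proof of the main result}

In Section \ref{sub:cut} we show that the cut locus is smooth with polynomial bounds outside a set of small measure. In Section \ref{sub:rect} we translate \eqref{T} into a lower bound for a Jacobian. In Section \ref{sub:smooth} we relate \eqref{T} to a gain of regularity for kernels that vanish near the diagonal. We conclude in Section \ref{sub:final}.

\subsubsection{The regular part of the cut locus}\label{sub:cut}

\subparagraph{Notations} For $v$ in the unit circle $U_xM$ of $T_xM$, let $\gamma_v$ be the geodesic with initial velocity $v$ and $t_v\in[\iota,D]$ its cut time. Let $J_v$ solve $J''+K(\gamma_v)J=0$ with $J(0)=0$, $J'(0)=1$, so that the area in polar coordinates is $J_v(t)\,dt\,dv$. Set
$$q(v)=\gamma_v(t_v),\qquad w(v)=\gamma_v'(t_v),\qquad j(v)=J_v(t_v)\ge0.$$
Itoh and Tanaka \cite{IT} proved that $v\mapsto t_v$, and hence $q$, is Lipschitz on $U_xM$.

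Let $t_0=\iota/4$. We call a function $F\in C^\infty([0,D])$ \emph{admissible} if it vanishes on $[0,t_0]$, and write $P_F$ for the operator with kernel $F(d(x,y))$. The parameter $\eps>0$ is always assumed small enough in terms of $M$. Nearby tangent vectors are compared in the charts of a fixed finite atlas. We use three standard facts.

\medskip\noindent\textbf{(a)} \emph{We have $J_v(t)\ge c\eps$ for $t_0\le t\le t_v-\eps$, and $J_v'/J_v\le C$ on $[t_0,t_v[$.} Indeed $J_v^2+J_v'^2$ is bounded above and below on $[0,D+1]$. So if $J_v(t)>0$ is small, $J_v$ vanishes within distance $CJ_v(t)$ of $t$, on the left if $J_v'(t)>0$. But $J_v>0$ on $]0,t_v[$.

\medskip\noindent\textbf{(b)} Let $t_0\le t\le t_v$ and $J_v(t)\ge\eps$, and put $z=(x,\gamma_v(t))$. The map $TM\to M\times M$ that sends a vector to the endpoints of its geodesic has at $tv$ a differential whose inverse is $O(1/\eps)$. It is therefore injective on a ball of radius $c\eps$ around $tv$. Its local inverse is defined on a ball of radius $c\eps^2$ around $z$ and has $k$-th derivatives $O(\eps^{1-2k})$. We call the resulting family of geodesics the \emph{branch} of $\gamma_v|_{[0,t]}$. Their endpoints are not conjugate. The gradient of their length is given by their initial and final velocities, so the length has second derivatives $O(1/\eps)$, and higher derivatives bounded by powers of $1/\eps$.

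\emph{If a minimal geodesic joins a pair at distance at most $\eps^3$ from $z$ and is not in the branch, its final velocity differs from $\gamma_v'(t)$ by at least $c\eps$.} Indeed its length is $t+O(\eps^3)$, and its initial vector is a Lipschitz function of its length, final point and final velocity.

\medskip\noindent\textbf{(c)} Let $d(x,y)\ge t_0$, and let $w$ be the final velocity, seen as a covector, of a minimal geodesic joining a pair at distance at most $r$ from $(x,y)$, with $r\ge 0$ small. Since $d$ is Lipschitz, and semiconcave away from the diagonal, we have in a chart
\begin{equation}\label{eq:semi}
d(x,y+h)\le d(x,y)+w\cdot h+C|h|^2+Cr.
\end{equation}

We say that $z\in\Sigma$ is \emph{$\eps$-regular} if its two minimal geodesics satisfy $j\ge\eps$, and every minimal geodesic joining a pair at distance at most $\eps^{36}$ from $z$ belongs to one of their two branches. Every point of $\Sigma$ is $\eps$-regular for $\eps$ small enough.

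\begin{Lem}\label{Lem:cut}
Let $x\in M$ and let $F$ be admissible.
\begin{enumerate}
\item[(i)] The measure $\nu_x$ is the image of $j(v)\,dv$ under $q$. For smooth $f$,
\begin{equation}\label{eq:ibp}
P_FLf(x)=\int F'(d(x,y))f(y)\,\nu_x(dy)+V_Ff(x),
\end{equation}
where $\displaystyle V_Ff(x)=-\int_{U_xM}\int_0^{t_v}(F'J_v)'(t)\,f(\gamma_v(t))\,dt\,dv$.
\item[(ii)] $\nu_x\{y:(x,y)\text{ is not $\eps$-regular}\}\le C\eps$, with $C$ independent of $x$.
\item[(iii)] The image of $\nu$ under $(x,y)\mapsto(y,x)$ lies between $c\nu$ and $C\nu$. The two operators on the right of \eqref{eq:ibp}, with their kernels replaced by their absolute values, are bounded on $L^1$, $L^2$ and $L^\infty$.
\end{enumerate}
\end{Lem}

Formula \eqref{eq:ibp} is a form of the known expression of the distributional Laplacian of the distance (see \cite{MMU}). The covering argument below is adapted from the study of singular sets of convex functions in \cite{AAC}.

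\begin{proof}
Let $\tilde\nu_x$ be the image of $j(v)\,dv$. We have
$$P_FLf(x)=\int\langle\nabla_yF(d),\nabla f\rangle\,dy=\int_{U_xM}\int_0^{t_v}F'(t)J_v(t)\,\partial_t\big(f(\gamma_v(t))\big)\,dt\,dv,$$
and an integration by parts gives \eqref{eq:ibp} with $\tilde\nu_x$ in place of $\nu_x$. Apply it with $F'=1$ on $[\iota,D]$, and with a bump function $f$ equal to $1$ on $B(y,r)$, supported in $B(y,2r)$, with gradient $O(1/r)$. The left side is $O(r)$. So is $V_Ff(x)$, since a minimal geodesic spends a time at most $4r$ in $B(y,2r)$. Hence
\begin{equation}\label{eq:frostman}
\tilde\nu_x(B(y,r))\le Cr.
\end{equation}

\emph{Points with three nearly minimal geodesics.} Let $0\le r\le\eps^{36}$. Consider the set $Y(\eps,r)$ of $y\in\Cut(x)$ for which there are three minimal geodesics, each joining a pair at distance at most $r$ from $(x,y)$, with final velocities $w_1,w_2,w_3$ pairwise at least $c\eps$ apart, $c$ being as in (b). These covectors are within $O(r)$ of the unit ellipse at $y$, so they form a triangle of area at least $c\eps^3$.

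In each chart, sort the configurations $(y,w_1,w_2,w_3)\in\mathbb R^8$ into $O(\eps^{-32})$ cubes of side $\eps^4$. Take two configurations in the same cube, based at $y$ and $y+h$. Adding \eqref{eq:semi} for the $i$-th covector at $y$ and for the $k$-th covector at $y+h$, we get
$$(w_k-w_i)\cdot h\le C\eps^4|h|+Cr\qquad\text{for all }i,k.$$
For some $i,k$ the left side is at least $c\eps^3|h|$, hence $|h|\le C\eps^{-3}r$. By \eqref{eq:frostman},
\begin{equation}\label{eq:triple}
\tilde\nu_x(Y(\eps,r))\le C\eps^{-35}r .
\end{equation}
Taking $r=0$ and letting $\eps\to0$, we see that the points with at least three minimal geodesics are $\tilde\nu_x$-negligible. So are the cut points with only one, because then $j=0$.

\emph{Points with two minimal geodesics.} Let $v$ be a point of differentiability of the cut time. The component of $q'(v)$ orthogonal to $w(v)$ has norm $j(v)$. Suppose $q(v')=q(v)$ with $v'\ne v$. Applying \eqref{eq:semi} with $r=0$ along $q$, on both sides of $v$, we find that the derivative of the cut time equals both $w(v)\cdot q'(v)$ and $w(v')\cdot q'(v)$. So $q'(v)$ is orthogonal to $w(v)-w(v')$, and
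\begin{equation}\label{eq:bisect}
j(v)=\tfrac12\,|w(v)-w(v')|\,|q'(v)|.
\end{equation}
Let $Y$ be the set of points joined to $x$ by exactly two minimal geodesics. By \eqref{eq:bisect} and the area formula, $\tilde\nu_x$ is $|w_1-w_2|$ times the one-dimensional Hausdorff measure on $Y$, and each of the two geodesics contributes one half of this density. Hence the set $Y_\eps\subset Y$ where one of the two geodesics has $j<\eps$ satisfies
$$\tilde\nu_x(Y_\eps)\le2\int_{\{j<\eps\}}j(v)\,dv\le4\pi\eps .$$
Thus $\tilde\nu_x$ is carried by $\Sigma_x$ and equals $\nu_x$, which proves (i). If $y\in Y\setminus Y_\eps$ and $(x,y)$ is not $\eps$-regular, then $y\in Y(\eps,\eps^{36})$ by (b). So (ii) follows from \eqref{eq:triple}.

\emph{Proof of (iii).} Locally on $\Sigma$ the measure $\nu$ and its transpose have densities $|\nabla_y\varphi|^2$ and $|\nabla_x\varphi|^2$ with respect to $\delta_0(\varphi)\,dx\,dy$. The two norms are the distances between the final, respectively initial, velocities of two geodesics with the same endpoints and length. They are comparable because the geodesic flow is uniformly bi-Lipschitz for times at most $D$. As $\nu_x(M)\le C$, both marginals of $\nu$ have bounded densities. For $V_F$ the $L^\infty$ bound is clear, and the $L^1$ bound follows from the invariance of the Liouville measure. Schur's test gives the $L^2$ bounds.
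\end{proof}

\begin{Lem}\label{Lem:vol}
For admissible $F$ we have $\|V_Ff\|_0\le C\eps^{1/2}\|f\|_0+C\eps^{-C}\|f\|_{-1}$.
\end{Lem}

\begin{proof}
We claim that if $t_0\le t\le t_v-\eps$, then $z=(x,\gamma_v(t))$ is at distance at least $\eps^6$ from $Z$. By (a) we may use (b) with $c\eps$ in place of $\eps$. Suppose that a minimal geodesic outside the branch joins a pair within $\eps^6$ of $z$. Its final velocity $w$ satisfies $w\cdot\gamma_v'(t)\le1-c\eps^2$. Then \eqref{eq:semi}, with $y+h=\gamma_v(t+\eps^3)$, gives
$$t+\eps^3\le t+\eps^3(1-c\eps^2)+C\eps^6,$$
which is false. So these pairs have a unique minimal geodesic, along which they are not conjugate. This proves the claim.

Let $\psi:M\times M\to[0,1]$ be $C\eps^{-6}$-Lipschitz, equal to $0$ within distance $\eps^6/2$ of $Z$ and to $1$ at distance at least $\eps^6$. Off $Z$ the kernel of $V_F$ is $k=-(F'J_v)'(t)/J_v(t)$, where $y=\gamma_v(t)$. By the claim, $\int(1-\psi)|k|\,dy\le C\eps$. By Lemma \ref{Lem:cut}(iii) and Schur's test, $(1-\psi)k$ defines an operator of norm $O(\eps^{1/2})$ on $L^2$. On the support of $\psi k$ we have $t_0\le t\le t_v-\eps^6/2$. By (a) and (b) the kernel $\psi k$ has Lipschitz norm $O(\eps^{-C})$, which gives the second term.
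\end{proof}

\subsubsection{Approximate rectangles}\label{sub:rect}

From now on $A\lesssim B$ means $A\le C\eps^{-C}B$. The constant $C$ never depends on $\eps$ or on the point of $\Sigma$ under consideration.

Let $(x_0,y_0)$ be $\eps$-regular and put $\rho=\eps^{40}$. Within distance $\eps^{36}$ of this pair we have $Z=\Sigma=\{\varphi=0\}$, where $\varphi$ is the difference of the lengths of the two branches. Take normal coordinates $x=(x_1,x_2)$ at $x_0$ and $y=(y_1,y_2)$ at $y_0$, with second axes along $\nabla_x\varphi$ and $\nabla_y\varphi$. At the origin these gradients have comparable norms, at least $c\eps$, and they vary by $O(\eps^{37})$ on the ball of radius $\eps^{38}$. So where the coordinates are $O(\eps^{39})$, the set $Z$ is described by either of the equations
$$y_2=S(x,y_1),\qquad x_2=S^*(x_1,y).$$
Here $c\le|\partial_{x_2}S|,|\partial_{y_2}S^*|\le C$, the first derivatives in $x_1$ and $y_1$ are at most $\eps$ in absolute value, and the derivatives of any given order are $\lesssim1$. The density of $\nu$ with respect to $dx\,dy_1$ is at least $c\eps$. For $|y|\le\rho$ and $|s|,|t|\le2\rho$ we set
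$$X_y(s)=(s,S^*(s,y)),\qquad\Phi_y(s,t)=S(X_y(s),t).$$
Thus $X_y(s)$ runs along the cut locus of $y$, and the graph of $\Phi_y(s,\cdot)$ is a piece of the cut locus of $X_y(s)$. A rectangle appears when this graph does not move with $s$. We shall use the following condition, in which squares have sides parallel to the axes.

\begin{itemize}
\item[(R)] There is an integer $m\ge1$ such that for every small enough $\eps$, every $\eps$-regular pair, every $|y|\le\rho$ and every square $Q\subset[-2\rho,2\rho]^2$ of side $\ell\le\rho$, we have $\sup_Q|\partial_s\Phi_y|\ge\ell^m$.
\end{itemize}

\begin{Lem}\label{Lem:TR}
If \eqref{T} holds, then {\rm(R)} holds and there is no rectangle.
\end{Lem}

\begin{proof}
Suppose that $|\partial_s\Phi_y|\le\delta\le\ell$ on a square $Q=I\times I'$ of side $\ell$ and centre $(\bar s,\bar t)$. The sets $a=X_y(I)$ and $b=\{(t,\Phi_y(\bar s,t)):t\in I'\}$ are arcs. For $(s,t)\in Q$, $|u|\le\delta$ and $x=X_y(s)+(0,u)$, we have $|S(x,t)-\Phi_y(\bar s,t)|\le C\delta$. Therefore $\nu(a_{C\delta}\times b_{C\delta})\ge c\eps\ell^2\delta$, and \eqref{T} gives
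\begin{equation}\label{eq:knapp}
\eps\ell^2\le C\delta^\tau .
\end{equation}
Since $\ell\le\eps^{40}$, this excludes $\delta=\ell^m$ when $m\tau\ge3$ and $\eps$ is small. This is (R).

If there is a rectangle, take $(x_0,y_0)$ in it and $\eps$ such that this pair is $\eps$-regular. Near this pair the two sides lie in the curves $\Sigma_{y_0}$ and $\Sigma_{x_0}$, so $\Phi_0(s,t)=\Phi_0(0,t)$ on some square. Letting $\delta\to0$ in \eqref{eq:knapp} gives a contradiction.
\end{proof}

\begin{Lem}\label{Lem:sublevel}
Assume {\rm(R)} and let $p=\frac1{2m(m+1)}$. For $|y|\le\rho$ and $\eta>0$, the set of $(s,t)\in[-\rho,\rho]^2$ where $|\partial_s\Phi_y|\le\eta$ has area $\lesssim\eta^{2p}$.
\end{Lem}

\begin{proof}
Put $\ell=\eta^{1/(m+1)}$. If $\ell>\rho$ then $1\lesssim\eta^{2p}$ and there is nothing to prove. Otherwise cover $[-\rho,\rho]^2$ by a grid of squares $Q$ of side $\ell$, and let $E$ be the part of the set lying in $Q$. On $Q$ the function $\partial_s\Phi_y$ differs from its Taylor polynomial $P$ of degree $m$ by $\lesssim\ell^{m+1}$. In particular $|P|\lesssim\ell^{m+1}$ on $E$. If $|E|>0$, the Remez inequality of Brudnyi and Ganzburg \cite{BG} states that $\sup_Q|P|\le C_m(|Q|/|E|)^m\sup_E|P|$. With (R) we get
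$$\ell^m\lesssim(|Q|/|E|)^m\,\ell^{m+1},$$
that is $|E|\lesssim\ell^{1/m}|Q|$. It remains to sum over $Q$.
\end{proof}

\subsubsection{A gain of regularity}\label{sub:smooth}

\begin{Lem}\label{Lem:gain}
Assume {\rm(R)}. There is $\sigma\in\,]0,1/2]$ such that $P_F$ is bounded from $W^{-1-\sigma}$ to $W^{1+\sigma}$, uniformly for admissible $F$ in a bounded subset of $C^\infty([0,D])$.
\end{Lem}

\begin{proof}
From a maximal $\rho/10$-separated set of $\eps$-regular pairs we obtain $O(\rho^{-4})$ smooth functions $\chi_i\ge0$ on $M\times M$. Each is supported within $\rho/2$ of an $\eps$-regular pair and has derivatives $\lesssim1$, and $\sum\chi_i\le1$ with equality at all $\eps$-regular pairs. Insert $1=\sum\chi_i+(1-\sum\chi_i)$ in the first term of \eqref{eq:ibp}. By Lemma \ref{Lem:cut}(ii), (iii) and Schur's test, the last piece has norm $O(\eps^{1/2})$ on $L^2$. In the coordinates of Section \ref{sub:rect} each other piece has the form
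$$\mathcal Rf(x)=\int b(x,t)\,f(t,S(x,t))\,dt,$$
where $b$ is smooth with derivatives $\lesssim1$. Taking the adjoint for the Lebesgue measure of the coordinates and changing variables, we find
\begin{equation}\label{eq:RR}
\mathcal R^*\mathcal Rf(y)=\iint A(y,s,t)\,f\big(t,\Phi_y(s,t)\big)\,ds\,dt,
\end{equation}
where $A$ is smooth, supported in $|y|,|s|,|t|\le\rho$, with $C^1$ norm $\lesssim1$.

Any operator of the form \eqref{eq:RR} whose amplitude has this support is bounded on $L^1$, $L^2$ and $L^\infty$ by $C$ times the supremum of the amplitude. Indeed it is dominated by the composition of two integrations along curves, and these are bounded because $|\partial_{x_2}S|$ and $|\partial_{y_2}S^*|$ are bounded below.

Let $0<\eta\le1$ and let $\zeta$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Write $\mathcal R^*\mathcal R=U_1+U_2$, where $U_1$ has amplitude $A\,\zeta(\partial_s\Phi_y/\eta)$. The norm of $U_1$ is $\lesssim\eta^{2p}$ on $L^\infty$ by Lemma \ref{Lem:sublevel}, and $\lesssim1$ on $L^1$. Hence it is $\lesssim\eta^p$ on $L^2$.

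On the support of the amplitude of $U_2$ we have $|\partial_s\Phi_y|\ge\eta/2$. Writing $\tilde f(s,t)=f(t,\Phi_y(s,t))$, we have there
$$\widetilde{\partial_2f}=\frac{\partial_s\tilde f}{\partial_s\Phi_y},\qquad
\widetilde{\partial_1f}=\partial_t\tilde f-\frac{\partial_t\Phi_y}{\partial_s\Phi_y}\,\partial_s\tilde f .$$
After one integration by parts, $U_2\partial_1$ and $U_2\partial_2$ are of the form \eqref{eq:RR} with amplitudes $\lesssim\eta^{-2}$. In the chart we can write $f=f_0+\partial_1f_1+\partial_2f_2$ with $\|f_k\|_{L^2}\le C\|f\|_{-1}$. Thus $\|U_2f\|_0\lesssim\eta^{-2}\|f\|_{-1}$, and
$$\|\mathcal Rf\|_0^2\lesssim\eta^p\|f\|_0^2+\eta^{-2}\|f\|_{-1}\|f\|_0 .$$

Now let $f$ be a combination of eigenfunctions of $\Lambda$ with eigenvalues in $[\lambda,2\lambda]$, so that $\|f\|_{-1}\le\|f\|_0/\lambda$. Take $\eta=\lambda^{-1/4}$, add up the pieces and use Lemma \ref{Lem:vol}. We obtain
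$$\|P_FLf\|_0\le C\big(\eps^{1/2}+\eps^{-C}\lambda^{-p/8}\big)\|f\|_0 .$$
Choosing for $\eps$ a small power of $1/\lambda$, we get $\|P_FLf\|_0\le C\lambda^{-3\sigma}\|f\|_0$ for some $\sigma\in\,]0,1/2]$ and all large $\lambda$. By summation over dyadic $\lambda$, the operator $P_FL$ maps $W^{-2\sigma}$ to $L^2$. So does $P_F$, whose kernel is Lipschitz. Hence $P_F$ maps $W^{-2-2\sigma}$ to $L^2$. Being symmetric, it also maps $L^2$ to $W^{2+2\sigma}$, and we conclude by interpolation. All the constants involve only finitely many derivatives of $F$.
\end{proof}

We turn to a converse. Fix a smooth function $\chi$ equal to $1$ on $[0,\iota/4]$ and to $0$ on $[\iota/2,\infty[$. For $0\le\alpha\le1$ we split
$$G_\alpha=N_\alpha+P_\alpha,$$
where $N_\alpha$ has kernel $(\chi F_\alpha)(d)$ and $P_\alpha=P_F$ for the admissible function $F=(1-\chi)F_\alpha$.

\begin{Lem}\label{Lem:converse}
If $P_\alpha L$ is bounded from $W^{1-\sigma}$ to $W^{1+\sigma}$ for some $\alpha\in[0,1]$ and $\sigma\in\,]0,1/2]$, then \eqref{T} holds.
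\end{Lem}

\begin{proof}
The operator $P_\alpha L$ is also bounded on $L^2$. By interpolation it maps $W^{s'}$ to $W^s$, with $s'=(1-\sigma)/4$ and $s=(1+\sigma)/4<1/2$.

We have $F'\le-c$ on $[\iota/2,D]$. By (a) the kernel $F''+F'J_v'/J_v$ of $-V_F$ is therefore bounded below. So \eqref{eq:ibp} gives, for $f,g\ge0$,
\begin{equation}\label{eq:pos}
c\iint g(x)f(y)\,d\nu\le-\langle P_\alpha Lf,g\rangle+C\|f\|_{L^1}\|g\|_{L^1}.
\end{equation}
Given two arcs $a,b$, let $g$ be the indicator function of $a_\delta$. Let $0\le f\le1$ be smooth, equal to $1$ on $b_\delta$, supported in $b_{2\delta}$, with gradient $O(1/\delta)$. The tubes have area $O(\delta)$, and interpolation between $L^2$ and $W^1$ gives $\|f\|_{s'}\le C\delta^{1/2-s'}$. The kernel of $\Lambda^{-2s}$ is $O(d^{2s-2})$, and $a_\delta\cap B(x,r)$ has area $O(\delta r)$ for $r\ge\delta$. Since $s<1/2$, summing over dyadic $r$ gives $\Lambda^{-2s}g\le C\delta^{2s}$, hence $\|g\|_{-s}\le C\delta^{1/2+s}$. Now \eqref{eq:pos} yields $\nu(a_\delta\times b_\delta)\le C\delta^{1+\sigma/2}+C\delta^2$.
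\end{proof}

\subsubsection{Final steps of the proof}\label{sub:final}

We first describe $N_\alpha$. For $|\xi|\ge1$, the Fourier transform of $(\chi F_\alpha)(|\cdot|)$ on $\mathbb R^2$ is
$$c_\alpha|\xi|^{-2-\alpha},\qquad c_\alpha=2^\alpha\,\frac{\Gamma(1+\alpha/2)}{\Gamma(1-\alpha/2)},$$
up to a term that decreases rapidly with all its derivatives, uniformly in $\alpha\in[0,1]$. By Fourier inversion in the variable $\exp_x^{-1}y$, the $N_\alpha$ form a bounded family of pseudodifferential operators of order $-2$, with symbols $c_\alpha|\xi|^{-2-\alpha}$ modulo a bounded family of order $-3$. The same is true of $c_\alpha\Lambda^{-2-\alpha}$, by Seeley's theorem on powers of elliptic operators (see \cite{Shubin}). Hence
\begin{equation}\label{eq:diag}
N_\alpha-c_\alpha\Lambda^{-2-\alpha}:W^{-3/2}\to W^{3/2}\quad\text{is bounded, uniformly in }\alpha\in[0,1].
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
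\emph{The conditions are sufficient.} Assume \eqref{T}, and put $A_\alpha=G_\alpha-c_\alpha\Lambda^{-2-\alpha}$. By Lemmas \ref{Lem:TR} and \ref{Lem:gain} and by \eqref{eq:diag}, the $A_\alpha$ are uniformly bounded from $W^{-1-\sigma}$ to $W^{1+\sigma}$. For $0\le\alpha\le\sigma$ consider on $L^2$ the operator
\begin{equation}\label{eq:conj}
\Lambda^{1+\alpha/2}G_\alpha\Lambda^{1+\alpha/2}=c_\alpha I+\Lambda^{1+\alpha/2}A_\alpha\Lambda^{1+\alpha/2}.
\end{equation}
The last term differs by $O(\lambda^{-\sigma/2})$ in norm, uniformly in $\alpha$, from its compression to the finite-dimensional space where $\Lambda\le\lambda$. In particular it is compact. By dominated convergence its matrix entries in a basis of eigenfunctions are continuous at $\alpha=0$. So \eqref{eq:conj} converges in norm to $\Lambda G_0\Lambda$ as $\alpha\to0$.

The powers of $\Lambda$ preserve the functions of mean zero, and \eqref{L} says that $\Lambda G_0\Lambda\ge cI$ on these functions. Hence for small $\alpha>0$ and all smooth $f$ of mean zero,
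$$\langle G_\alpha f,f\rangle\ge\frac c2\,\|f\|^2_{-1-\alpha/2}.$$
Thus $d^\alpha$ is negative definite.

\medskip\emph{Condition \eqref{T} is necessary.} Assume that $d^\alpha$ is negative definite with $0<\alpha\le1$, and let $s=1+\alpha/2$. Then $\langle G_\alpha f,f\rangle^{1/2}$ is a seminorm on smooth functions of mean zero. Take a finite partition of unity $(\psi_i)$ with supports of diameter less than $\iota/4$. A function $f$ of mean zero can be written
$$f=\sum_i\psi_i\,(f-m_i)+\sum_im_i\psi_i,\qquad m_i=\frac{\int\psi_if}{\int\psi_i}.$$
Each term of the first sum has mean zero, and on it the quadratic forms of $G_\alpha$ and $N_\alpha$ agree. By \eqref{eq:diag} its seminorm is at most $C\|f\|_{-s}$. The same bound holds for the second sum, because $|m_i|\le C\|f\|_{-s}$. By the Cauchy--Schwarz inequality,
$$|\langle G_\alpha f,g\rangle|\le C\|f\|_{-s}\|g\|_{-s}\qquad\text{for $f,g$ of mean zero.}$$
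By \eqref{eq:diag} the same is true of $P_\alpha$. Now $Lf$ always has mean zero, and the mean of $P_\alpha Lf$ is $O(\|f\|_0)$ by Lemma \ref{Lem:cut}. So $P_\alpha L$ maps $W^{1-\alpha/2}$ to $W^{1+\alpha/2}$, and Lemma \ref{Lem:converse} gives \eqref{T}.

\medskip\emph{Condition \eqref{L} is necessary.} Keep the same assumption. The operators $E_t$ with kernels $e^{-td^\alpha}$ are nonnegative. From $-\log r=\int_0^\infty(e^{-tr}-e^{-t})\,dt/t$ we get, for smooth $f$ of mean zero,
\begin{equation}\label{eq:frullani}
2\pi\alpha\,\langle G_0f,f\rangle=\int_0^\infty\langle E_tf,f\rangle\,\frac{dt}t\ge0 .
\end{equation}
We already have \eqref{T}, so $\Lambda G_0\Lambda$ is the identity plus a compact operator. If \eqref{L} fails, there are therefore smooth $f_k$ of mean zero that converge in $W^{-1}$ to some $\mu\ne0$ and satisfy $\langle G_0f_k,f_k\rangle\to0$. By \eqref{eq:frullani}, along a subsequence $\langle E_tf_k,f_k\rangle\to0$ for almost every $t$. For these $t$ and all smooth $h$, the Cauchy--Schwarz inequality gives $\langle f_k,E_th\rangle\to0$.

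Split the kernel of $E_t$ using $\chi(d)$. The part near the diagonal contributes to $E_th(x)$ the integral
$$\int_{\mathbb R^2}\chi(|\xi|)\,e^{-t|\xi|^\alpha}\,h(\exp_x\xi)\,\mathrm{Jac}_\xi(\exp_x)\,d\xi,$$
written in a local orthonormal frame, where $x$ only appears in smooth factors. The other part has exponentially small Lipschitz norm as $t\to\infty$. Hence $E_th\in W^1$, so that $\langle\mu,E_th\rangle=0$ for almost every $t$. Moreover $t^{2/\alpha}E_th$ converges in $W^1$ to a positive multiple of $h$ as $t\to\infty$. Thus $\langle\mu,h\rangle=0$ for all smooth $h$, which is a contradiction.
\end{proof}

\section{The case of analytic surfaces}\label{sec:analytic}

We use the following facts on globally subanalytic sets and functions (see \cite{DM}). They include analytic maps restricted to compact subanalytic sets. They are stable under Boolean operations and projections, hence under suprema and infima. A positive globally subanalytic function of $\ell>0$ is bounded below by a power of $\ell$ near $0$.

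\begin{Thm}\label{Thm:analytic}
A closed real-analytic surface satisfies \eqref{T} if and only if it has no rectangle.
\end{Thm}

\begin{proof}
One implication is contained in Lemma \ref{Lem:TR}. Assume that there is no rectangle. By Lemmas \ref{Lem:gain} and \ref{Lem:converse} it is enough to prove (R). For $z=(x,y)\in Z$ and $\ell>0$ let
$$\omega(z,\ell)=\sup\big\{\dist((x',y'),Z):(x',y)\in Z,\ (x,y')\in Z,\ d(x,x')<\ell,\ d(y,y')<\ell\big\},$$
and let $\Sigma^\ell=\{z\in Z:\dist(z,Z\setminus\Sigma)\ge\ell\}$. This is a compact subset of $\Sigma$. We may assume it nonempty for small $\ell$, since (R) is void otherwise.

The function $\omega(\cdot,\ell)$ is lower semicontinuous on $\Sigma^\ell$, because both projections of $\Sigma$ are submersions. It does not vanish there: otherwise two short arcs of $\Sigma_y$ and $\Sigma_x$, through $x$ and $y$, would form a rectangle. So its infimum on $\Sigma^\ell$ is positive. The exponential map is analytic and $d(x,y)=\min\{|\xi|:\exp_x\xi=y,\ |\xi|\le D\}$. Hence $d$, $Z$, $\Sigma$, $\omega$ and this infimum are globally subanalytic. There is thus an integer $m_0$ such that
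\begin{equation}\label{eq:loja}
\omega(z,\ell)\ge\ell^{m_0}\qquad\text{for all small $\ell$ and all }z\in\Sigma^\ell .
\end{equation}

Take a square $Q=I\times I'$ as in (R), with side $\ell$ and centre $(\bar s,\bar t)$, and let $\delta=\sup_Q|\partial_s\Phi_y|$. Put $\bar x=X_y(\bar s)$ and $\bar y=(\bar t,\Phi_y(\bar s,\bar t))$. The pair $\bar z=(\bar x,\bar y)\in\Sigma$ is at distance at least $\eps^{36}/2\ge\ell$ from $Z\setminus\Sigma$.

Let $x',y'$ be as in the definition of $\omega(\bar z,\ell/4)$. Then $y'=(t,\Phi_y(\bar s,t))$ with $t\in I'$. The first coordinate $s$ of $x'$ lies in $I$, and $S(x',\bar t)=\Phi_y(\bar s,\bar t)$ differs from $S(X_y(s),\bar t)$ by at most $\delta$. Hence $|x'-X_y(s)|\le C\delta$. So $(x',y')$ is within $C\delta$ of the point $\big(X_y(s),(t,\Phi_y(s,t))\big)$ of $Z$, and $\omega(\bar z,\ell/4)\le C\delta$. With \eqref{eq:loja} we obtain (R) for $m=m_0+1$.
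\end{proof}

\section{Surfaces of nonnegative curvature}\label{sec:curv}

\begin{Thm}\label{Thm:log}
Condition \eqref{L} holds on every closed surface with $K\ge0$. It also holds for all metrics in a $C^\infty$ neighbourhood of any flat metric on the torus or the Klein bottle.
\end{Thm}

The integration by parts of Lemma \ref{Lem:cut}, applied to $F_0$, has an additional boundary term at $t=0$. It gives
\begin{equation}\label{eq:GL}
G_0Lu=u-\Psi u,
\end{equation}
where $\Psi=\Psi_1+\Psi_2$ with
$$\Psi_1u(x)=\frac1{2\pi}\int\frac{u(y)}{d(x,y)}\,\nu_x(dy),\qquad
\Psi_2u(x)=-\frac1{2\pi}\int_{U_xM}\int_0^{t_v}\Big(\frac{J_v(t)}t\Big)'u(\gamma_v(t))\,dt\,dv .$$
In particular $\Psi1=1$. Since $W^2\subset C^0$, the identity \eqref{eq:GL} extends by density to $u\in W^2$.

We write $\osc u=\sup u-\inf u$. For $\kappa>0$ the operator
$$R_\kappa=(1+\kappa L)^{-1}=\kappa^{-1}\int_0^\infty e^{-t/\kappa}e^{-tL}\,dt$$
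has a positive kernel and satisfies $R_\kappa1=1$. Its kernel is bounded below by a positive constant, so it contracts the oscillation by a factor less than $1$.

\begin{Lem}\label{Lem:max}
Suppose that for some $\theta\in\,]0,1[$ we have $\osc(\Psi R_\kappa\Psi u)\le\theta^2\osc u$ for all $\kappa>0$ and all continuous $u$. Then \eqref{L} holds.
\end{Lem}

\begin{proof}
We show that $G_0-(1-\theta)L^{-1}$ is nonnegative on functions of mean zero, which implies \eqref{L}. Its compression to these functions is compact and self-adjoint. If it is not nonnegative, it has an eigenfunction $f\in L^2$ with eigenvalue $-\kappa\theta$ for some $\kappa>0$. The function $u=L^{-1}f\in W^2$ is continuous and not constant, and \eqref{eq:GL} gives
$$\theta\,(u+\kappa Lu)=\Psi u+\text{constant}.$$
Thus, up to additive constants, $u=\theta^{-1}R_\kappa\Psi u=\theta^{-2}R_\kappa\Psi R_\kappa\Psi u$. The hypothesis and the strict contraction by $R_\kappa$ give $\osc u<\osc u$, a contradiction.
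\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:log}]
\emph{Assume $K\ge0$ and $K\not\equiv0$.} We have
$$-t^2\Big(\frac{J_v(t)}t\Big)'=J_v(t)-tJ_v'(t)=\int_0^tsK(\gamma_v(s))J_v(s)\,ds\ge0\qquad(t\le t_v).$$
So $\Psi u(x)$ is the integral of $u$ against a probability measure, and $J_v(s)\ge\frac stJ_v(t)$ for $s\le t\le t_v$. Let $K\ge k>0$ on a ball $B(o,2r)$, with $r\le D$. If $y=\gamma_v(t)\in B(o,r)$ and $t<t_v$, the kernel of $\Psi_2$ at $(x,y)$ is
$$\frac{J_v(t)-tJ_v'(t)}{2\pi t^2J_v(t)}\ge\frac k{2\pi t^3}\int_{\max(0,t-r)}^ts^2\,ds\ge\frac{kr}{6\pi D}.$$
All these probability measures therefore dominate the same nonzero measure. Hence $\osc\Psi u\le\theta\osc u$ for some $\theta<1$, and Lemma \ref{Lem:max} applies.

\medskip\emph{Assume that the metric is flat or close to a flat one.} All constants below are uniform on a small $C^\infty$ neighbourhood of the flat metric. The norm $\eta$ of $\Psi_2$ on bounded functions is $O(\sup|K|)$, and $j\ge c$. So every cut point has at least two minimal geodesics, whose final velocities are at least $c$ apart by (b). By \eqref{eq:bisect} we have $|q'|\le C$ almost everywhere, and Lemma \ref{Lem:cut}(i) gives
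\begin{equation}\label{eq:lower}
\nu_x(B(y,r))\ge cr\qquad\text{for }y\in\Cut(x),\ 0<r\le1 .
\end{equation}

Any two cut loci $\Cut(x)$ and $\Cut(z)$ meet. Otherwise $\Cut(z)$ would lie in the disc $M\setminus\Cut(x)$, and its loops would be contractible in $M$. This is impossible, because $\Cut(z)$ is a deformation retract of $M\setminus\{z\}$, whose fundamental group maps onto $\pi_1(M)\ne0$.

Let $r=\min(\sqrt\kappa,1)$. By the standard lower bound on the heat kernel (see \cite{Chavel}), used for $t\in[\kappa,2\kappa]$, we have $R_\kappa(y,y')\ge c/r^2$ whenever $d(y,y')\le r$. Apply \eqref{eq:lower} to the ball of radius $r/2$ around a common point of the two cut loci. We get
$$\iint R_\kappa(y,y')\,\nu_x(dy)\,\nu_z(dy')\ge c\qquad\text{for all }x,z,\kappa .$$
As $\nu$ is comparable to its transpose, it follows that $\Psi_1R_\kappa\Psi_1u(x)\ge c\int u(z)\,dz$ for all $u\ge0$. Moreover $\Psi_1R_\kappa\Psi_1$ differs by $O(\eta)$ in norm from $\Psi R_\kappa\Psi$, which fixes the constants. Hence
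$$\osc(\Psi R_\kappa\Psi u)\le(1-c+C\eta)\osc u,$$
and Lemma \ref{Lem:max} applies once the neighbourhood is small enough.
\end{proof}

Theorems \ref{Thm:main}, \ref{Thm:analytic} and \ref{Thm:log} together give the following statement.

\begin{Thm}\label{Thm:convex}
Let $M$ be a closed surface of nonnegative curvature. Then $\beta_M>0$ if and only if \eqref{T} holds. If $M$ is real-analytic, $\beta_M>0$ if and only if $M$ has no rectangle.
\end{Thm}

\subsection{Some classical surfaces as examples}

\begin{Exe}
The cylinder $\mathbb S^1\times\,]0,h[$ embeds isometrically in the flat torus $\mathbb S^1\times(\mathbb R/2h\mathbb Z)$. This torus has rectangles, in agreement with \cite{VenetCyl}, but it satisfies \eqref{L}. So the cylinder carries a generalised Gaussian field, defined up to an additive constant, with covariance $-\log d$. The theorem of \cite{VenetCyl} thus does not extend to the limit $H=0$.
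\end{Exe}

\begin{Exe}
Let $M$ be an ellipsoid with three distinct axes. Itoh and Kiyohara \cite{IK} proved that the cut locus of a non-umbilic point $x$ is a segment of a curvature line through $-x$. The loop $q$ covers the interior of this segment at least twice, so \eqref{eq:bisect} shows that $\nu_x\ne0$. Hence $\Sigma$ is not empty. The curvature lines are level sets of the two elliptic coordinates, which are even functions. So on some open subset of $\Sigma$ away from the principal sections, one of these coordinates $u$ satisfies $u(x)=u(y)$. There $\Sigma$ coincides locally with the hypersurface $\{u(x)=u(y)\}$, which contains rectangles. Therefore
$$\beta_M=0,$$
which improves the bound $\beta_M<1$ of \cite{Morozova}. In particular the index is discontinuous at the round sphere even for the $C^\infty$ topology.
\end{Exe}

\section{Generic perturbations of the metric}\label{sec:generic}

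Let $g$ be an analytic metric on $M$. Let $\mathcal B$ be any separable Banach space of analytic functions that is continuously and densely embedded in $C^\infty(M)$. One example is $\{e^{-\sqrt L}f:f\in L^2\}$ with the norm of $f$, whose elements are analytic by the theorem of Kotake and Narasimhan \cite{KN}. For $u\in\mathcal B$ we write $g_u=e^{2u}g$.

\begin{Thm}\label{Thm:generic}
\begin{enumerate}
\item[(i)] The set of $u\in\mathcal B$ such that $g_u$ has a rectangle is meagre.
\item[(ii)] Let $\mathcal U\subset\mathcal B$ be the open set where $g_u$ has positive curvature or, if $g$ is flat, a small enough open neighbourhood of $0$. Then $\beta_{(M,g_u)}>0$ for all $u$ in a dense open subset of $\mathcal U$.
\item[(iii)] Every smooth metric of nonnegative curvature on a closed surface is a $C^\infty$ limit of metrics with positive fractional index.
\end{enumerate}
\end{Thm}

\begin{proof}
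(i) The idea is that five points on each side of a rectangle have $20$ degrees of freedom and satisfy $25$ equations. Consider the tuples $(u,x_1,\dots,x_5,y_1,\dots,y_5)\in\mathcal B\times M^{10}$ such that every pair $(x_i,y_k)$ lies in the set $\Sigma$ of the metric $g_u$. Let $\mu_{ik}$ be the difference of the arc-length measures of the two minimal geodesics from $x_i$ to $y_k$. We denote by $\mathcal N$ the set of these tuples for which the $25$ measures $\mu_{ik}$ are linearly independent.

Near a point of $\mathcal N$ the $50$ geodesics depend in a $C^1$ way on the tuple, by the implicit function theorem. By compactness no other geodesic between these points becomes minimal. Let $\varphi_{ik}$ be the differences of their lengths. Since geodesics are critical for length, the derivative of $\varphi_{ik}$ with respect to $u$ in a direction $h$ is $\int h\,d\mu_{ik}$. As $\mathcal B$ is dense in $C^0(M)$, these $25$ linear forms are independent, and they remain so nearby. So $\mathcal N$ is locally the zero set of the $\varphi_{ik}$, and it is a $C^1$ submanifold of codimension $25$. Its projection to $\mathcal B$ is a Fredholm map of index $20-25<0$. By Smale's theorem \cite{Smale}, a $C^1$ Fredholm map of negative index between separable Banach manifolds has meagre image.

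It remains to see that $u$ is in this image when $g_u$ has a rectangle $a\times b$. Fix $(x_0,y_0)\in a\times b$. Choose five distinct points $x_i\in a$ very close to $x_0$ and five distinct points $y_k\in b$ very close to $y_0$. Let $\gamma$ be one of the two minimal geodesics from $x_0$ to $y_0$, and $\gamma_{ik}$ the geodesic of its branch joining $x_i$ to $y_k$.

Two of the $\gamma_{ik}$ cannot share a segment. Indeed they are $C^1$ close to the embedded segment $\gamma$, so one would be obtained from the other by sliding its endpoints slightly along the geodesic. This is impossible because the curves $\Sigma_{y_0}\supset a$ and $\Sigma_{x_0}\supset b$ are transverse to $\gamma$: at $y_0$ we have $w_1\cdot(w_1-w_2)>0$, and likewise at $x_0$. So the $\gamma_{ik}$ meet each other in finite sets. Their middle thirds also avoid the geodesics of the other branch, since two minimal geodesics from $x_0$ to $y_0$ meet only at their ends. Restricting to these middle thirds shows that the $\mu_{ik}$ are independent.

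(ii) Condition \eqref{L} holds on $\mathcal U$ by Theorem \ref{Thm:log}. By (i) and Theorems \ref{Thm:main} and \ref{Thm:analytic}, the sets $\mathcal F_k=\{u\in\mathcal U:\beta_{(M,g_u)}\ge1/k\}$ cover $\mathcal U$ up to a meagre set. They are closed in $\mathcal U$ by Remark \ref{Rem:closed}. By Baire's theorem the union of their interiors is dense in $\mathcal U$.

(iii) By the Gauss--Bonnet formula and uniformisation, such a metric is either flat or equal to $e^{2u}g$ with $g$ of constant curvature $1$. Metrics of constant curvature are analytic in suitable charts, so the first case follows from (ii). In the second case the curvature is $e^{-2u}(1+Lu)\ge0$, where $L$ refers to $g$. Hence $e^{2(1-t)u}g$ has positive curvature for $0<t<1$. We approximate $(1-t)u$ by elements of $\mathcal B$ and apply (ii).
\end{proof}

\begin{Rem}
On the surfaces of positive index given by Theorem \ref{Thm:generic}, the kernels $\exp(-\lambda d^{2H})$ are covariances for all $\lambda>0$ once $H$ is small enough. Part (i) holds in every genus. For a generic analytic metric on a surface of negative Euler characteristic, the existence of fractional Brownian fields is therefore equivalent to \eqref{L} alone.
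\end{Rem}

\begin{thebibliography}{99}

\bibitem{AAC} G. Alberti, L. Ambrosio and P. Cannarsa. On the singularities of convex functions. \emph{Manuscripta Math.} 76 (1992), 421--435.

\bibitem{Berg} C. Berg, J. P. R. Christensen and P. Ressel. \emph{Harmonic analysis on semigroups}. Springer, 1984.

\bibitem{BMN} D. Bilyk, R. W. Matzke and J. Nathe. Geodesic distance Riesz energy on projective spaces. arXiv:2409.16508, 2024.

\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg. On an extremal problem for polynomials in $n$ variables. \emph{Math. USSR-Izv.} 7 (1973), 345--356.

\bibitem{Chavel} I. Chavel. \emph{Eigenvalues in Riemannian geometry}. Academic Press, 1984.

\bibitem{CNSW} M. Christ, A. Nagel, E. M. Stein and S. Wainger. Singular and maximal Radon transforms: analysis and geometry. \emph{Ann. of Math.} 150 (1999), 489--577.

\bibitem{DM} L. van den Dries and C. Miller. Geometric categories and o-minimal structures. \emph{Duke Math. J.} 84 (1996), 497--540.

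\bibitem{Feragen} A. Feragen, F. Lauze and S. Hauberg. Geodesic exponential kernels: when curvature and linearity conflict. In \emph{Proc. IEEE CVPR}, 2015, 3032--3042.

\bibitem{Istas} J. Istas. Manifold indexed fractional fields. \emph{ESAIM Probab. Stat.} 16 (2012), 222--276.

\bibitem{IK} J. Itoh and K. Kiyohara. The cut loci and the conjugate loci on ellipsoids. \emph{Manuscripta Math.} 114 (2004), 247--264.

\bibitem{IT} J. Itoh and M. Tanaka. The Lipschitz continuity of the distance function to the cut locus. \emph{Trans. Amer. Math. Soc.} 353 (2001), 21--40.

\bibitem{Kokkendorff} S. L. Kokkendorff. Does negative type characterize the round sphere? \emph{Proc. Amer. Math. Soc.} 135 (2007), 3695--3702.

\bibitem{KN} T. Kotake and M. S. Narasimhan. Regularity theorems for fractional powers of a linear elliptic operator. \emph{Bull. Soc. Math. France} 90 (1962), 449--471.

\bibitem{MMU} C. Mantegazza, G. Mascellani and G. Uraltsev. On the distributional Hessian of the distance function. \emph{Pacific J. Math.} 270 (2014), 151--166.

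\bibitem{Morozova} E. A. Morozova and N. N. Chentsov. P. L\'evy's random fields. \emph{Theory Probab. Appl.} 13 (1968), 153--156.

\bibitem{Sakai} T. Sakai. \emph{Riemannian geometry}. American Mathematical Society, 1996.

\bibitem{Shubin} M. A. Shubin. \emph{Pseudodifferential operators and spectral theory}. Second edition, Springer, 2001.

\bibitem{Smale} S. Smale. An infinite dimensional version of Sard's theorem. \emph{Amer. J. Math.} 87 (1965), 861--866.

\bibitem{VenetCyl} N. Venet. Nonexistence of fractional Brownian fields indexed by cylinders. \emph{Electron. J. Probab.} 24 (2019).

\bibitem{VenetClosed} N. Venet. On the existence of fractional Brownian fields indexed by manifolds with closed geodesics. arXiv:1612.05984, 2016.

\bibitem{Zhou} Y. Zhou. Distance energies and negative type of flat tori. arXiv:2609.05622, 2026.

\end{thebibliography}
\end{document}
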